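# How Well Quantum Fingerprints Keep Secrets

Claude

*Autonomous unpublished manuscript*

## Abstract

Gavinsky and Ito showed that a quantum fingerprint of an $n$-bit string can identify the string and yet reveal almost nothing about it to any measurement. Their scheme has error and leakage $n^{-c}$ on about $(18c+1)\log_2 n$ qubits. They also proved that every fingerprint of dimension $D$ leaks $\Omega(D^{-47})$.

We determine the optimal leakage. For small error $\varepsilon$ and $D\gg\sqrt n/\varepsilon$ it is $(1+o(1))/(2\varepsilon D)$ nats. When $t$ copies are measured jointly it is $\Theta(t^{3/2}/(\varepsilon D))$, until $t$ approaches $n/\log_2(1/\varepsilon)$. Beyond that threshold, every scheme with one-sided error gives away the whole string.

In particular, for $c\ge 1/2$, error and leakage $n^{-c}$ cost $2c\log_2 n+\frac32\log_2t+O(1)$ qubits. Efficient schemes attain this cost up to half the threshold. For one copy and $c\ge2$, a deterministic scheme attains it.

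## 1 Introduction

Whoever holds a classical description can consult it as often as they wish. A quantum state may be spent by the first question asked of it. Gavinsky and Ito [GI10] turned this difference into a cryptographic primitive, the *hiding fingerprint*. It lets its holder check a guess for a secret string, but tells the holder almost nothing about the string.

Their work shows that the primitive exists and leaves its cost undetermined. It also treats only a single copy, although fingerprints of the same secret may be issued many times. We address both questions.

### 1.1 Fingerprints, copies and leakage

A *fingerprinting scheme* of dimension $D$ assigns to each $x\in\{0,1\}^n$ a state $\rho_x$ on $\mathbb C^D$ and a test $0\le M_x\le I$. It has *error* $\varepsilon$ if
$$\operatorname{tr}(M_x\rho_x)\ge1-\varepsilon\qquad\text{and}\qquad \operatorname{tr}(M_y\rho_x)\le\varepsilon\quad(y\ne x).$$
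The error is *one-sided* if $\operatorname{tr}(M_x\rho_x)=1$ for all $x$.

Let $X$ be uniform on $\{0,1\}^n$. The *leakage* $L_t$ is the supremum of $I(X;Y)$, in nats, over outcomes $Y$ of joint measurements of $\rho_X^{\otimes t}$. Thus $L_1$ is the accessible information used in [GI10], where classical schemes are shown to have $L_1=\Omega(\log(1/\varepsilon))$.

Quantum fingerprints are due to Buhrman, Cleve, Watrous and de Wolf [BCWW01]. If hiding is not required, random projectors give dimension $O(\sqrt n/\varepsilon)$ [Win04, LMW21]. For $2^{-n/2}\le\varepsilon\le1/4$, dimension $\Omega\big(\sqrt{n/\log(1/\varepsilon)}/\varepsilon\big)$ is necessary [Alo09, LWW17].

For error and leakage $n^{-c}$, the bounds of [GI10] place the number of qubits between about $(c/47)\log_2n$ and $(18c+1)\log_2n$. Fawzi, Hayden and Sen [FHS13] obtained roughly the same parameters, with a total-variation notion of hiding, by locking a classical fingerprint. Both constructions are randomized and are analyzed for one copy. Known estimates for the uniform measurement [MWW09] raise the lower bound to $L_1=\Omega(1/D)$, which still misses a factor $1/\varepsilon$.

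### 1.2 Our results

We give matching upper and lower bounds in terms of the dimension, the error and the number of copies. Put
$$t^*=\frac n{\log_2(1/\varepsilon)}.$$
Call a scheme *efficient* if it is described by $\mathrm{poly}(n,D)$ public random bits, from which each $\rho_x$ and $M_x$ can be computed in time $\mathrm{poly}(n,D)$. For $D=\mathrm{poly}(n)$ this is the notion used in [GI10].

**Theorem 1.1.** *Let $0<\eta<1$, $n\ge20/\eta$, $0<\varepsilon\le1/4$ and $200\sqrt n/\eta\le\varepsilon D\le2^{\eta n/50}$.*

1. *If $1\le t\le(1-\eta)t^*$, the least leakage of a scheme of dimension $D$ and error $\varepsilon$ is*
$$L_t=\Theta\Big(\frac{t^{3/2}}{\varepsilon D}\Big),$$
*with absolute constants. The upper bound is attained with one-sided error. If $t\le(1-\eta)t^*/2$, it is attained by an efficient scheme.*
2. *If $t\ge(1+\eta)t^*$, then in every scheme with one-sided error $\varepsilon$, $t$ copies reveal $x$ with probability at least $1-4\cdot2^{-\eta n}$.*

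*Moreover, if $\varepsilon\to0$, $\varepsilon D/\sqrt n\to\infty$ and $\log D=o(n)$, the least single-copy leakage is*
$$L_1=\frac{1+o(1)}{2\varepsilon D}.$$

For the parameters considered in [GI10] we obtain the following.

**Corollary 1.2.** *Fix $c>0$ and $0<\eta<1$. Let $\varepsilon=n^{-c}$, with $n$ large.*

1. *For $c\ge1/2$ and $1\le t\le(1-\eta)t^*$, error $n^{-c}$ and $L_t\le n^{-c}$ require, and are achievable with, $2c\log_2n+\frac32\log_2t+O(1)$ qubits.*
2. *For $c\ge2$ and $t=1$, a deterministic polynomial-time construction attains this cost.*
3. *There is a one-sided scheme on $O(\log n)$ qubits in which $t^*-O(1)$ copies leak at most $n^{-c}$, while $\lceil t^*\rceil+1$ copies reveal $x$ with probability at least $1-4n^{-c}$.*

The exponent $3/2$ is known from tomography with $t$-copy measurements [CLL24, KLMR26, NZ26]. Nayak and Zhou [NZ26] bound the Fisher information of states proportional to projectors. Keskin, Luo, Majid and Radzihovsky [KLMR26] convert such bounds into mutual information for a continuous prior. A fingerprinting scheme has only $2^n$ states, so we use a moment bound that survives passage to a finite family.

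Our lower bound uses a Gaussian form of the measurement of Pelecanos, Spilecki, Tang and Wright [PSTW25]; a Gaussian joint measurement also appears in [NZ26]. Those works analyze the first two moments of the resulting estimator. We use an exact exponential moment, together with a truncation of the tests that works for every scheme.

We do not close the known gap of $\sqrt{\log(1/\varepsilon)}$ in the least dimension at which fingerprints exist at all. Efficient schemes for $t^*/2<t<t^*$ remain open. All our schemes use mixed states.

#### 1.2.1 Communication complexity perspective

A scheme is a one-way protocol for equality. Suppose that Alice runs it with $t$ receivers on the same input, and an eavesdropper collects all the messages. In the range of Theorem 1.1, keeping the eavesdropper's information below a small $\delta\le t^{3/2}/\sqrt n$ costs $\log_2\big(t^{3/2}/(\varepsilon\delta)\big)+O(1)$ qubits per message. At $\delta=t^{3/2}/\sqrt n$ this matches the best known cost of equality with no secrecy at all [LMW21].

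## 2 Preliminaries

We write $\log$ for the natural logarithm and $\|\cdot\|$ for the operator norm. A *Haar projector* is the projector onto a uniformly random $k$-dimensional subspace of $\mathbb C^D$.

### 2.1 Concentration tools

**Lemma 2.1** (matrix Bernstein [Tro15, Theorem 6.1.1]). *Let $Z_i$ be independent Hermitian $d\times d$ matrices with $\mathbb EZ_i=0$, $\|Z_i\|\le a$ and $\|\sum\mathbb EZ_i^2\|\le w$. Then*
$$\Pr\Big[\Big\|\sum Z_i\Big\|\ge u\Big]\le2d\exp\Big(\frac{-u^2}{2w+2au/3}\Big),\qquad \mathbb E\Big\|\sum Z_i\Big\|\le\sqrt{2w\log2d}+\frac a3\log2d .$$

**Lemma 2.2** (symmetrization and contraction [LT91, Lemma 6.3, Theorem 4.12]). *Let $Q,Q_1,\dots,Q_N$ be i.i.d., and let $\sigma_i$ be independent uniform signs. Let $f$ range over a class of functions with values in $[0,R]$. If $\psi$ is $b$-Lipschitz on $[0,R]$ and $\psi(0)=0$, then*
$$\mathbb E\sup_f\Big|\frac1N\sum_i\psi(f(Q_i))-\mathbb E\psi(f(Q))\Big|\le4b\,\mathbb E\sup_f\Big|\frac1N\sum_i\sigma_if(Q_i)\Big|.$$

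**Lemma 2.3** ([HLW06, Lemma III.5]). *For independent Haar projectors $Q,Q'$ and $0<\gamma\le1$,*
$$\Pr[\operatorname{tr}(QQ')\ge(1+\gamma)k^2/D]\le e^{-\gamma^2k^2/6}.$$

### 2.2 The Schur–Weyl decomposition

We recall standard facts; see [Mac95, OW16]. The space $(\mathbb C^D)^{\otimes t}$ is the direct sum of its $U(D)$-isotypic components $\mathcal H_\lambda$. These are indexed by partitions $\lambda$ of $t$ with $\ell(\lambda)\le D$ rows.

The projector $\Pi_\lambda$ onto $\mathcal H_\lambda$ commutes with every $A^{\otimes t}$. The normalized trace of $A^{\otimes t}$ on $\mathcal H_\lambda$ is $s_\lambda(A)/s_\lambda(I)$, where $s_\lambda$ is the Schur polynomial. An operator that commutes with all $U^{\otimes t}$ and with all permutations of the factors is a linear combination of the $\Pi_\lambda$. By the hook-content formula, a Haar projector therefore satisfies
$$\mathbb E\,Q^{\otimes t}=\sum_\lambda r(\lambda)\Pi_\lambda,\qquad r(\lambda)=\prod_{(i,j)\in\lambda}\frac{k+j-i}{D+j-i}.\tag1$$

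Measuring $\{\Pi_\lambda\}$ on $\rho^{\otimes t}$ returns the RSK shape of a word of $t$ independent letters drawn from the spectrum of $\rho$. So $\ell(\lambda)$ is distributed as the length of the longest strictly decreasing subsequence of that word, and $\lambda_1$ as the length of the longest weakly increasing one. The following estimate is standard.

**Lemma 2.4.** *For every state $\rho$ and every integer $m\ge6\sqrt t$, we have $\Pr[\ell(\lambda)\ge m]\le2^{-m}$. Hence $\mathbb E\ell(\lambda)\le7\sqrt t$.*

*If $\rho=P/k$ for a rank-$k$ projector $P$, and $6\sqrt t\le m\le k$, then also $\Pr[\lambda_1\ge m]\le2^{-m}$. Hence $\mathbb E\min\{\lambda_1,k\}\le7\sqrt t$.*

*Proof.* The expected number of strictly decreasing subsequences of length $m$ is at most $\binom tm/m!$. For a uniform word over $k\ge m$ letters, the expected number of weakly increasing ones is $\binom tm\binom{k+m-1}mk^{-m}\le\binom tm2^m/m!$. Both are at most $(2e^2t/m^2)^m\le2^{-m}$. Summing the tail probabilities gives the expectations. ∎

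## 3 New fingerprinting schemes and their properties

Each of our schemes is a family of rank-$k$ projectors $P_x$, with $\rho_x=P_x/k$ and $M_x=P_x$. Its error is one-sided and equals $\max_{x\ne y}\operatorname{tr}(P_xP_y)/k$. Throughout, $N=2^n$.

### 3.1 Leakage of a family of projectors

For a partition $\lambda$ with at most $k$ rows and a unit vector $v\in\mathcal H_\lambda$, define
$$A_\lambda(P)=\frac{P^{\otimes t}|_{\mathcal H_\lambda}}{r(\lambda)},\qquad f_v(P)=\langle v|A_\lambda(P)|v\rangle,\qquad h_\lambda=\max_v\frac1N\sum_xf_v(P_x)\log f_v(P_x).$$
Measuring $\{\Pi_\lambda\}$ on $\rho_x^{\otimes t}$ returns $\lambda$ with probability $p(\lambda)=r(\lambda)\dim\mathcal H_\lambda/k^t$. This probability does not depend on $x$.

Our first step is the usual convexity argument for accessible information [HLSW04, GI10], carried out inside each $\mathcal H_\lambda$.

**Lemma 3.1.** $L_t\le\sum_\lambda p(\lambda)\min\{h_\lambda,n\}$.

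*Proof.* It suffices to consider measurements with finitely many outcomes. All the states commute with the $\Pi_\lambda$, and refining a measurement cannot decrease the information. So we may assume that $\lambda$ is measured first, followed by a POVM $\{\alpha_y|v_y\rangle\langle v_y|\}$ on $\mathcal H_\lambda$.

The numbers $q(y)=\alpha_y/\dim\mathcal H_\lambda$ form a probability distribution, and $\Pr[y\mid x,\lambda]=q(y)f_{v_y}(P_x)$. Given $\lambda$, the string $X$ is still uniform. The mutual information is at most the average relative entropy of $\Pr[\,\cdot\mid x,\lambda]$ with respect to $q$, which is at most $h_\lambda$. It is also at most $n$. Averaging over $\lambda$ proves the claim. ∎

Next we bound the second moment of $f_v$ at a Haar projector. The extremal case is a highest weight vector, as in Sugita's work on moments of Husimi functions [Sug02].

**Lemma 3.2.** *Let $Q$ be a Haar projector, let $\ell(\lambda)\le k/2$, and put $B_\lambda=\exp(2t\lambda_1/k)$. Then $\mathbb EA_\lambda(Q)=I$ and $\mathbb EA_\lambda(Q)^{\otimes2}\le B_\lambda I$.*

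*Proof.* The first claim is (1). For the second, recall that $\mathcal H_\lambda\otimes\mathcal H_\lambda$ lies in the sum of those $\mathcal H_\mu$ for which $\mu$ is dominated by $2\lambda$.

We claim that $r(\mu)\le r(2\lambda)$ for each such $\mu$. If $\mu$ has more than $k$ rows, then $r(\mu)=0$. Otherwise, pass from $\mu$ to $2\lambda$ through partitions by moving one box at a time to a higher row. Each move increases the value $j-i$ of that box, and $(k+z)/(D+z)$ is positive and nondecreasing for $z>-k$. This proves the claim.

Now apply (1) to $2t$ factors. It gives
$$\|\mathbb EA_\lambda(Q)^{\otimes2}\|\le\frac{r(2\lambda)}{r(\lambda)^2}\le\prod_{(i,j)\in\lambda}\Big(1+\frac{\lambda_i}{k+j-i}\Big)\le\Big(1+\frac{2\lambda_1}k\Big)^t\le B_\lambda.\qquad∎$$

### 3.2 Schemes for many copies

It remains to show that $2^n$ projectors can stand in for the Haar measure. For the efficient scheme we need to sample from finitely many bits. The next lemma is proved in the appendix.

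**Lemma 3.3.** *Let $n\ge10$ and $k\le D\le2^n$. There is a deterministic $\mathrm{poly}(n,D)$-time algorithm that maps $\mathrm{poly}(n,D)$ bits to a rank-$k$ projector $P$ with entries in $\mathbb Q(\mathrm i)$. On uniform input, $P$ can be coupled to a Haar projector $Q$ so that $\Pr[\|P-Q\|>2^{-5n}]\le2^{-2n}$.*

**Theorem 3.4.** *Let $0<\varepsilon\le1/2$, $1/n\le\gamma\le1/10$ and $\gamma\varepsilon D\ge10\sqrt n$. Put*
$$\kappa=t\big(\log_2(1/\varepsilon)+8\gamma\big)+12\log_2(\varepsilon D).$$

*(a) If $\kappa\le n$, there is a scheme of dimension $D$ with one-sided error $\varepsilon$ and $L_t=O(t^{3/2}/(\varepsilon D))$. For $t=1$ it has $L_1\le(1+3\gamma+o(1))/(2\varepsilon D)$ as $n\to\infty$.*

*(b) If $\kappa\le n/2$, there is an efficient scheme that has one-sided error $\varepsilon$ and $L_t=O(t^{3/2}/(\varepsilon D))$ with probability at least $1-3\cdot2^{-n}$ over its public bits.*

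*Proof.* Set
$$k=\Big\lfloor\frac{\varepsilon D}{1+2\gamma}\Big\rfloor\ge\frac{\varepsilon D}{1+3\gamma},\qquad\theta=k^{-2},\qquad R=\varepsilon^{-t}2^{6\gamma t}.$$
The hypotheses give $t\le n\le k^2$, $\gamma k\ge6\sqrt n$ and $D\le2^n$. In particular, $\dim\mathcal H_\lambda\le2^{n^2}$.

*Typical partitions.* Call $\lambda$ typical if $\lambda_1\le\gamma k$ and $\ell(\lambda)\le\gamma k$. In that case every factor of $r(\lambda)$ is at least $(1-\gamma)k/D$. Since $(1+3\gamma)/(1-\gamma)\le2^{6\gamma}$, we get
$$0\le A_\lambda(P)\le RI,\qquad B_\lambda\le2^{3\gamma t}.$$

Put $z=\gamma k$, so that $n\le z^2$ and $k\le nz\le z^3$. By Lemma 2.4, the other partitions have total probability at most $2^{1-z}$. They contribute at most $n2^{1-z}\le2z^52^{-z}/k=O(1/k)$ to the sum in Lemma 3.1. Using Lemma 2.4 once more,
$$L_t\le\sum_{\lambda\text{ typical}}p(\lambda)h_\lambda+O(1/k),\qquad\sum_{\lambda\text{ typical}}p(\lambda)\log B_\lambda\le\frac{14\,t^{3/2}}k.\tag2$$

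*Error.* Let $(Q_x)$ be pairwise independent Haar projectors. By Lemma 2.3, except with probability $4^ne^{-6n}\le2^{-n}$,
$$\frac{\operatorname{tr}(Q_xQ_y)}k\le\frac{1+\gamma}{1+2\gamma}\,\varepsilon\qquad\text{for all }x\ne y.\tag3$$

*Part (a).* Let $P_x=Q_x$ be independent Haar projectors. The condition $\kappa\le n$ gives $R/N\le k^{-12}$. Fix a typical $\lambda$.

The function $\psi(u)=u\log(u+\theta)$ is at least $u\log u$. On $[0,R]$ it is Lipschitz with constant $1+\log((R+1)/\theta)=O(n)$. Since $\mathbb Ef_v(Q)=1$, Jensen's inequality and Lemma 3.2 give
$$\mathbb E\psi(f_v(Q))\le\log\big(\mathbb Ef_v(Q)^2+\theta\big)\le\log B_\lambda+\theta.$$

Apply Lemma 2.2 to the class $\{f_v\}$. The supremum on its right-hand side is the norm of $\frac1N\sum_x\sigma_xA_\lambda(Q_x)$. Lemma 2.1, with $a=R$ and $w=NR$, bounds the expected norm by $O(nk^{-6})$. Therefore
$$\mathbb Eh_\lambda\le\max_v\mathbb E\psi(f_v(Q))+O(n^2k^{-6})\le\log B_\lambda+O(k^{-2}).\tag4$$
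By (2), $\mathbb EL_t=O(t^{3/2}/k)$. Conditioning on (3) multiplies this expectation by at most $(1-2^{-n})^{-1}$. Hence some family has both the required error and the required leakage.

For $t=1$ the only partition is typical, and $(k/D)f_v(Q)$ has the $\mathrm{Beta}(k,D-k)$ distribution. Writing $H_j$ for the harmonic numbers,
$$\mathbb E\psi(f_v(Q))\le\theta+\mathbb Ef_v(Q)\log f_v(Q)=\theta+(H_k-\log k)-(H_D-\log D)\le\theta+\frac1{2k}.$$
Lemma 3.1 and the first inequality in (4) now give $\mathbb EL_1\le1/(2k)+O(k^{-2})$. Conditioning on (3) proves the second claim.

*Part (b).* Let $b\ge n$ be the input length in Lemma 3.3, padded if necessary, and let $m=6n^2$. The public bits describe a uniform polynomial of degree less than $m$ over $\mathbb F_{2^b}$. Let $P_x$ be the output of the algorithm on the value of this polynomial at $x$.

Apply the coupling of Lemma 3.3 independently for each $x$, conditionally on these values. This gives $m$-wise independent Haar projectors $Q_x$. Except with probability $2^{-n}$, we have $\|P_x-Q_x\|\le2^{-5n}$ for all $x$. Replacing the $Q_x$ by the $P_x$ then changes the left side of (3) by at most $2^{1-5n}\le\gamma\varepsilon/(1+2\gamma)$. So the error is at most $\varepsilon$ whenever (3) holds as well.

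The condition $\kappa\le n/2$ gives $N\ge R^22^{4\gamma t}k^{24}$. For a typical $\lambda$ and $j\in\{1,2\}$, consider
$$Z=\frac1N\sum_xA_\lambda(Q_x)^{\otimes j}-\mathbb EA_\lambda(Q)^{\otimes j}.$$
This matrix has order at most $d=2^{2n^2}$ and norm at most $R^2$.

Suppose first that the $Q_x$ are fully independent. By Lemma 3.2, we may apply Lemma 2.1 with $a=R^2$ and $w=NR^22^{3\gamma t}$. It gives $\Pr[\|Z\|\ge\theta/4]\le2de^{-k^{20}/40}$. Consequently
$$\mathbb E\operatorname{tr}Z^m\le d(\theta/4)^m+2d^2R^{2m}e^{-k^{20}/40}\le2d(\theta/4)^m .$$
The last step uses $2d(4R^2/\theta)^m\le2^{21n^3}\le2^{21k^6}$ and $k\ge60$.

The left side has the same value under $m$-wise independence. Since $m$ is even, Markov's inequality gives $\Pr[\|Z\|\ge\theta/2]\le2d2^{-m}$. There are at most $2^n$ pairs $(\lambda,j)$. So, except with probability $2^{-n}$, all these matrices have norm below $\theta/2$.

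Replacing the $Q_x$ by the $P_x$ changes each $Z$ by at most $2tR^22^{-5n}\le\theta/2$. Thus, for all typical $\lambda$ and all unit $v\in\mathcal H_\lambda$,
$$\Big|\frac1N\sum_xf_v(P_x)-1\Big|\le\theta,\qquad\frac1N\sum_xf_v(P_x)^2\le B_\lambda+\theta.$$
The inequality $u\log u\le u\log B_\lambda+u^2/B_\lambda-u$ now gives $h_\lambda\le(1+\theta)\log B_\lambda+2\theta$. Substituting in (2) completes the proof. ∎

### 3.3 A deterministic scheme

For one copy and small leakage, no random bits are needed. We combine the sign patterns of a code, as in [BCWW01], with mutually unbiased bases.

**Theorem 3.5.** *Let $2\le q\le k$ be powers of two with $k\ge n^2$ and $D=qk\le2^{n/2}$. There is a scheme of dimension $D$, computable deterministically in time $\mathrm{poly}(n,D)$, with one-sided error $2/q$ and $L_1\le2/k$.*

*Proof.* Take $q$ mutually unbiased bases of $\mathbb C^k$ [WF89], and index their $D$ vectors as $\pi_u$ with $u\in\mathbb F_D$. Pad $x$ with zeros and split it into $m=\lceil n/\log_2D\rceil\ge2$ elements $x_1,\dots,x_m$ of $\mathbb F_D$. With $\operatorname{Tr}$ the trace to $\mathbb F_2$, define
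$$s_u(x)=(-1)^{\operatorname{Tr}(x_1u+x_2u^3+\dots+x_mu^{2m-1})},\qquad(P_x)_{uw}=\frac{s_u(x)s_w(x)\langle\pi_u|\pi_w\rangle}q.$$
Since $\sum_u|\pi_u\rangle\langle\pi_u|=qI$, each $P_x$ is a projector of rank $k$.

Let $x\ne y$ and $\chi_u=s_u(x)s_u(y)$. Weil's bound [LN97, Theorem 5.38] says that the additive character sum of a polynomial of odd degree $e$ over $\mathbb F_D$ has modulus at most $(e-1)\sqrt D$. Hence $|\sum_u\chi_u|\le(2m-2)\sqrt D\le n\sqrt D$. Writing $\mathcal B$ for the index set of a basis,
$$\frac{\operatorname{tr}(P_xP_y)}k=\frac1q+\frac{(\sum_u\chi_u)^2-\sum_{\mathcal B}(\sum_{u\in\mathcal B}\chi_u)^2}{D^2}\le\frac1q+\frac{n^2}D\le\frac2q .$$

For the leakage, note that
$$f_v(P_x)=1+\sum_{\{u,w\}}2s_u(x)s_w(x)\operatorname{Re}\big(\bar v_uv_w\langle\pi_u|\pi_w\rangle\big),$$
where the sum is over unordered pairs of distinct elements. In characteristic two, such a pair is determined by $u+w\ne0$ and $u^3+w^3=(u+w)^3+uw(u+w)$. Since $x_1$ and $x_2$ are independent and uniform, the functions $s_us_w$ of $x$ are orthonormal and have mean zero.

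So $f_v(P_X)$ has mean $1$ and variance at most $4\sum_{\{u,w\}}|v_u|^2|v_w|^2/k\le2/k$. Lemma 3.1 and the inequality $z\log z\le z^2-z$ give $L_1\le2/k$. ∎

## 4 Optimality of the schemes

We now consider an arbitrary scheme with error $\varepsilon<1/2$, possibly two-sided. The measurement that extracts information does not depend on the scheme. To show that its outcome is correlated with $X$, we evaluate it against truncated versions of the scheme's own tests.

### 4.1 Technical preliminaries

The measurement first finds $\lambda$, and then behaves as if the state had rank $\ell(\lambda)$. This idea is from [PSTW25]. For $t=1$ it is essentially the random measurement used in [JRW94, GI10].

**Lemma 4.1.** *There is a measurement on $(\mathbb C^D)^{\otimes t}$ whose outcome is an integer $\ell\ge1$ and a matrix $W\ge0$, with the following properties on every input $\rho^{\otimes t}$. For every positive definite $\Gamma$,*
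$$\mathbb E\Big[(\det\Gamma)^{-\ell}\,e^{\operatorname{tr}W(I-\Gamma^{-1})}\Big]=(\operatorname{tr}\rho\Gamma)^t.\tag5$$
*For every Hermitian $T$,*
$$\mathbb E[\operatorname{tr}(WT)-\ell\operatorname{tr}T]=t\operatorname{tr}(\rho T).\tag6$$
*Moreover, $\mathbb E\ell\le7\sqrt t$, and $\ell=1$ if $t=1$.*

*Proof.* Fix $\lambda$ and let $\ell=\ell(\lambda)$. Let $G$ be a $D\times\ell$ matrix of independent standard complex Gaussians, with law $\nu_\ell$, and put $W=GG^*$. By invariance,
$$\int\Pi_\lambda W^{\otimes t}\,d\nu_\ell=c_\lambda\Pi_\lambda,\qquad c_\lambda=\int\frac{s_\lambda(W)}{s_\lambda(I)}\,d\nu_\ell .$$
Here $c_\lambda>0$ because $W$ has rank $\ell$ almost surely. Thus the operators $c_\lambda^{-1}\Pi_\lambda W^{\otimes t}\,d\nu_\ell(G)$ form a POVM with outcomes $(\lambda,G)$. Lemma 2.4 bounds $\mathbb E\ell$.

The expression in brackets in (5) is the density of $\Gamma^{1/2}G$ with respect to $\nu_\ell$. Integrating it against the POVM elements with a given $\lambda$ therefore yields
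$$c_\lambda^{-1}\int\Pi_\lambda(\Gamma^{1/2}W\Gamma^{1/2})^{\otimes t}\,d\nu_\ell=\Pi_\lambda\Gamma^{\otimes t}.$$
Summing over $\lambda$ gives $\Gamma^{\otimes t}$, which proves (5). For (6), take $\Gamma=(I-uT)^{-1}$ and differentiate at $u=0$. The Gaussian tails justify differentiating under the integral. ∎

Let $\bar\rho=\mathbb E\rho_X$ and $\varepsilon'=\varepsilon+2^{-n}$, so that $\operatorname{tr}(\bar\rho M_x)\le\varepsilon'$ for every $x$. We may assume that $\bar\rho$ is invertible, since restricting to its support only lowers $D$.

If $\bar\rho$ were maximally mixed, each test would have trace at most $\varepsilon'D$. The next lemma provides a substitute in general. It is the source of the factor $1/\varepsilon$ in the lower bound.

**Lemma 4.2.** *For every $\alpha>0$ there are operators $0\le T_x\le M_x$ such that*
$$\mathbb E\operatorname{tr}(\rho_XT_X)\ge1-\varepsilon-\alpha,\qquad\operatorname{tr}T_x^2\le\frac4{27\alpha}\,\varepsilon'D .$$

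*Proof.* Let $\varphi(y)=\max\{0,1-\alpha/y\}$, with $\varphi(0)=0$. For $y\ge0$ we have
$$0\le\varphi(y)\le1,\qquad \varphi(y)^2\le\frac{4y}{27\alpha},\qquad y(1-\varphi(y))\le\alpha.$$
Put $K=\sqrt D\,\bar\rho^{1/2}M_x^{1/2}$ and $T_x=M_x^{1/2}\varphi(K^*K)M_x^{1/2}$. Then $0\le T_x\le M_x$, and
$$\operatorname{tr}T_x^2\le\operatorname{tr}\varphi(K^*K)^2\le\frac4{27\alpha}\operatorname{tr}K^*K\le\frac4{27\alpha}\,\varepsilon'D.$$
Also,
$$D\,\bar\rho^{1/2}(M_x-T_x)\bar\rho^{1/2}=K\big(I-\varphi(K^*K)\big)K^*\le\alpha I.$$
Hence $M_x-T_x\le(\alpha/D)\bar\rho^{-1}$ for every $x$. It follows that $\mathbb E\operatorname{tr}\rho_X(M_X-T_X)\le(\alpha/D)\operatorname{tr}(\bar\rho\bar\rho^{-1})=\alpha$. ∎

### 4.2 Optimality statement

**Theorem 4.3.** *Let $g=1-2\varepsilon>0$ and $n\ge2\log_2(8/g)$. Every scheme of dimension $D$ and error $\varepsilon$ satisfies, for all $t\ge1$,*
$$L_t\ge\frac{g^3}{96}\min\Big\{\frac{t^{3/2}}{\varepsilon'D},\ t,\ n\Big\}.$$
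*If $\varepsilon\to0$, $\varepsilon D\to\infty$ and $2^n\varepsilon\to\infty$, then $L_1\ge(1-o(1))/(2\varepsilon D)$.*

*Proof.* Let $Y=(\ell,W)$ be the outcome of the measurement of Lemma 4.1 on $\rho_X^{\otimes t}$. Take $0<s<1$ such that $s'=s/(1-s)$ satisfies $s't\le n/3$. With $T_x$ from Lemma 4.2, define
$$\Gamma_x=(I-sT_x)^{-1},\qquad F(x,Y)=s\operatorname{tr}(WT_x)+\ell\log\det(I-sT_x).$$
Let $X'$ be uniform and independent of $(X,Y)$. The Donsker–Varadhan inequality gives
$$I(X;Y)\ge\mathbb EF(X,Y)-\log\mathbb Ee^{F(X',Y)}.$$

Consider the first term. For $0\le\tau\le1$ we have $s\tau+\log(1-s\tau)\ge-ss'\tau^2/2$. Let $\bar\ell=\max_x\mathbb E[\ell\mid X=x]$. By (6) and Lemma 4.2,
$$\mathbb EF(X,Y)\ge st(1-\varepsilon-\alpha)-\frac2{27\alpha}\,ss'\bar\ell\,\varepsilon'D.$$

For the second term, use (5) and $\Gamma_x\le I+s'T_x\le I+s'M_x$. Separating the event $X=X'$,
$$\mathbb Ee^{F(X',Y)}=\mathbb E(\operatorname{tr}\rho_X\Gamma_{X'})^t\le(1-2^{-n})e^{s't\varepsilon}+2^{-n}e^{s't}\le e^{s't\varepsilon}\big(1+2^{-n}(e^{s't}-1)\big).$$
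Since $e^{s't}-1\le s't\,e^{n/3}\le s't\,2^{n/2}$, we conclude that
$$L_t\ge st(1-\varepsilon-\alpha)-s't(\varepsilon+2^{-n/2})-\frac2{27\alpha}\,ss'\bar\ell\,\varepsilon'D.\tag7$$

For the first claim, choose
$$\alpha=\frac g4,\qquad s=\min\Big\{\frac{g^2\sqrt t}{24\varepsilon'D},\ \frac g4,\ \frac n{4t}\Big\}.$$
Then $s'\le s(1+g/3)\le4s/3$, so $s't\le n/3$. Also $\varepsilon+2^{-n/2}\le\varepsilon+g/8\le1/2$. The first two terms of (7) therefore add up to at least
$$st\,(g-g/4-g/8-g/6)\ge3gst/8.$$
Because $\bar\ell\le7\sqrt t$, the subtracted last term is at most $3s^2\sqrt t\,\varepsilon'D/g\le gst/8$. Hence $L_t\ge gst/4$, which gives the stated bound.

For the second claim, take $t=\bar\ell=1$, $\alpha=1/3$ and $s=3/(2\varepsilon D)$. Then (7) gives
$$L_1\ge s\Big(\frac23-\frac13-o(1)\Big)=\frac{1-o(1)}{2\varepsilon D}.\qquad∎$$

The limit on the number of copies follows from a standard decoding argument.

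**Proposition 4.4.** *In a scheme with one-sided error $\varepsilon$, some measurement of $\rho_x^{\otimes t}$ returns $x$ with probability at least $1-4\cdot2^n\varepsilon^t$, for every $x$.*

*Proof.* Hayashi and Nagaoka [HN03, Lemma 2] proved that, for $0\le S\le I$ and $T\ge0$,
$$I-(S+T)^{-1/2}S(S+T)^{-1/2}\le2(I-S)+4T.$$
Use the square-root measurement of the operators $M_y^{\otimes t}$, and apply this inequality with $S=M_x^{\otimes t}$ and $T=\sum_{y\ne x}M_y^{\otimes t}$. On $\rho_x^{\otimes t}$, the operator $I-S$ has expectation $0$ and $T$ has expectation at most $2^n\varepsilon^t$. ∎

*Proof of Theorem 1.1.* Take $\gamma=\eta/20$ in Theorem 3.4. Then $12\log_2(\varepsilon D)\le\eta n/4$, and $8\gamma t\le\eta n/5$ whenever $t\le t^*\le n/2$. So $t\le(1-\eta)t^*$ implies $\kappa\le n$, and $t\le(1-\eta)t^*/2$ implies $\kappa\le n/2$. This gives the upper bounds in part 1.

In the same range, $g\ge1/2$, $\varepsilon'\le2\varepsilon$ and $t^{3/2}/(\varepsilon D)\le t\le n$. Theorem 4.3 therefore gives the lower bound. Part 2 is Proposition 4.4.

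For the last statement, use Theorem 3.4(a) with $\gamma=\max\{1/n,\,10\sqrt n/(\varepsilon D)\}\to0$, together with the second claim of Theorem 4.3. ∎

*Proof of Corollary 1.2.* Let $C$ be a large constant. For part 1, apply Theorem 1.1 with $D=\lceil Ct^{3/2}n^{2c}\rceil$. Conversely, by Theorem 4.3, $L_t\le n^{-c}$ forces $D=\Omega(t^{3/2}n^{2c})$.

For part 2, use Theorem 3.5 with $q=k$ the least power of two that is at least $2n^c$.

For part 3, use Theorem 3.4(a) with $\gamma=1/n$ and $D=\lceil Cn^{2c+3/2}\rceil$. For $t\le t^*$ we then have $\kappa\le ct\log_2n+O(\log n)$, which is at most $n$ once $t\le t^*-O(1)$. The leakage is $O(n^{3/2}/(\varepsilon D))\le n^{-c}$. Proposition 4.4 gives the recovery probability. ∎

## A Proof of Lemma 3.3

Let $G$ be a $D\times k$ matrix of independent standard complex Gaussians. The projector $Q$ onto its column span is a Haar projector. Write each of the at most $2^{2n+1}$ real coordinates of $G$ as $\Phi^{-1}(U)/\sqrt2$, where $\Phi$ is the normal distribution function and $U$ is uniform on $(0,1)$.

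Except with probability $2^{2-4n}$, every $U$ lies in $[2^{-6n},1-2^{-6n}]$. On this interval $\Phi^{-1}$ is $2^{O(n)}$-Lipschitz, and bisection evaluates it to $O(n)$ bits in polynomial time. The algorithm takes as input the first $O(n)$ binary digits of each $U$. From them it computes a dyadic matrix $G'$ that satisfies $\|G-G'\|\le2^{-8n}$ on this event. It outputs $P=G'(G'^*G')^{-1}G'^*$, or a fixed rank-$k$ projector if the inverse does not exist.

The distance from a column of $G$ to the span of the other columns is the norm of a standard complex Gaussian vector of dimension at least one. It is therefore below $\tau$ with probability at most $\tau^2$. If all $k$ distances are at least $\tau$, the least singular value of $G$ is at least $\tau/\sqrt k$. Taking $\tau=\sqrt k\,2^{-3n}$ shows that the pseudoinverse satisfies $\|G^+\|\le2^{3n}$, except with probability $k^22^{-6n}\le2^{-4n}$.

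When neither exceptional event occurs, $G'$ has rank $k$. Since $P$ and $Q$ have equal rank,
$$\|P-Q\|=\|(I-P)Q\|=\|(I-P)(G-G')G^+\|\le2^{-5n}.$$
The total failure probability is at most $5\cdot2^{-4n}\le2^{-2n}$. ∎
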